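# Beyond second order: sharp low-SNR capacity asymptotics for noncoherent Rician and Rayleigh fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursoy, Poor and Verdú found the capacity of the memoryless noncoherent Rician channel to second order in the SNR $P$, under a fourth-moment or a peak-to-average constraint. Sethuraman, Wang, Hajek and Lapidoth found the second-order term for peak-limited Rayleigh fading with memory. We determine the next terms, with exact constants, for stationary fading with memory. Under the peak constraint, capacity falls below the natural upper bound by an explicit multiple of $P^3$, or of $P^3\sqrt{\log(1/P)}$ for a flat Doppler spectrum. Under the fourth-moment constraint with a line-of-sight component, the deficit is an explicit multiple of $P^{13/4}$. We also determine the memoryless Rician capacity exactly for small $P$, and prove the Gursoy–Poor–Verdú conjecture on minimum bit energy.

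## 1. Results

### 1.1 Model

The channel is
$$Y_k=G_kX_k+Z_k,\qquad G_k=\sqrt K+H_k .$$
The $Z_k$ are i.i.d. $\mathcal{CN}(0,1)$. The process $H$ is stationary, circularly symmetric complex Gaussian, with unit variance, autocorrelation $R_j$ and bounded spectral density $S$. The processes $X,H,Z$ are independent, and neither terminal knows $H$. The model of [2] is $S\equiv1$, with $K=|m|^2/\gamma^2$ and $P=\gamma^2\,\mathrm{SNR}$.

Fix $\kappa>1$. All inputs satisfy $E|X_k|^2\le P$ for every $k$. We consider two capacities, in nats:

- $C_4(P)$, under the additional constraint $E|X_k|^4\le\kappa P^2$;
- $C_{\rm pk}(P)$, under the additional constraint $|X_k|^2\le\kappa P$ almost surely.

Clearly $C_{\rm pk}\le C_4$. Each capacity is $\lim_n\frac1n\sup I(X^n;Y^n)$. Mutual information is superadditive over independent input blocks, so this limit is also the supremum over $n$.

Write $\int$ for the average over $[-\pi,\pi]$, and put
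$$a=1+K,\quad p=1/\kappa,\quad \rho=\kappa P,\quad w_j=|R_j|^2,\quad \lambda=\sum_{j\in\mathbb Z}w_j=\int S^2,\quad \lambda_3=\int S^3,$$
$$J=\int\log(1+\rho S),\qquad \Phi(q)=\log(1+a\rho q)-qJ,\qquad U=\max_{0\le q\le p}\Phi(q).$$
All asymptotics are as $\rho\to0$ with $K,\kappa,S$ fixed.

Let $q_*=p$ if $K>0$, and $q_*=\min(p,\lambda/2)$ if $K=0$. Put $v=q_*(1-q_*)>0$. Since $\Phi(q)=K\rho q+\frac12\rho^2(\lambda q-a^2q^2)+O(\rho^3)$,
$$q\in[0,p],\ \ \Phi(q)\ge U-o(\rho^2)\quad\Longrightarrow\quad q\to q_* .\tag{1}$$
For $K>0$ and small $P$,
$$U=\Phi(p)=KP+\tfrac12(\lambda\kappa-a^2)P^2+\tfrac13(a^3-\lambda_3\kappa^2)P^3+O(P^4).\tag{2}$$

### 1.2 Best previous results

- For memoryless fading with $K>0$, Gursoy, Poor and Verdú [2], using [3], showed that both capacities equal $U+o(P^2)$. They conjectured that if $\kappa\le(1+K)^2$ and $K$ is large enough, the minimum bit energy occurs at zero spectral efficiency.
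- For stationary Rayleigh fading ($K=0$), Sethuraman, Wang, Hajek and Lapidoth [4], following [5, 6], proved $C_{\rm pk}\le U$ and $C_{\rm pk}=U-o(P^2)$. Their inputs are on–off in blocks, with the block length sent to infinity after $P\to0$.

I know of no earlier determination of a term beyond second order for these stationary channels with memory.

### 1.3 New results

Call the fading *aperiodic* if $\gcd\{j\ge1:R_j\ne0\}=1$. For fading with memory this loses no generality. If the gcd is $d$, the channel consists of $d$ independent interleaved copies of the channel with autocorrelation $R_{dj}$.

**Theorem 1 (peak constraint).** Let $K\ge0$ and let the fading be aperiodic. Suppose that $\mu_L:=\sum_{j=1}^Ljw_j\sim\mu(\log L)^\beta$ as $L\to\infty$, for some $\mu>0$ and $\beta\ge0$. Then
$$C_{\rm pk}=U-(1+o(1))\,a^2\sqrt{\frac{2\mu v^3}{3}}\;\rho^3\Big(\log\frac1\rho\Big)^{\beta/2}.$$

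The case $\beta=0$ is $\mu=\sum_{j\ge1}jw_j<\infty$, which includes Gauss–Markov fading. A flat spectrum on $[-\omega_0,\omega_0]$ with $0<\omega_0<\pi$ has $\beta=1$ and $\mu=1/(2\omega_0^2)$. For $K=0$, the theorem gives the exact asymptotic gap to the bound of [4].

**Theorem 2 (fourth-moment constraint).** Let $K>0$, let the fading be aperiodic, and suppose $\nu:=\sum_{j\ge1}j^2w_j<\infty$. Then
$$C_4=U-(1+o(1))\,a^2\sqrt{\frac{32v^3}{45}}\Big(\frac{\nu\lambda_3}{6}\Big)^{1/4}\rho^{13/4}.$$

The two constraints are equivalent to second order. Under the hypotheses of Theorem 2 they separate at third order:
$$C_4-C_{\rm pk}\sim a^2\sqrt{2\mu(\kappa-1)^3/3}\;P^3 .$$
Without memory they do not separate at any order.

**Theorem 3 (memoryless fading).** Let $S\equiv1$ and $K>0$. For all sufficiently small $P$, both capacities are achieved by the uniform-phase input with $|X|^2=\kappa P$ with probability $1/\kappa$, and $X=0$ otherwise. Moreover,
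$$C_4=C_{\rm pk}=\log(1+aP)-\frac{\log(1+\kappa P)}{\kappa}-\frac{\big((K^2+4K+2)\kappa-2a^2\big)^2}{8}P^4+O(P^5).$$

The optimality of this input was observed in [1, 2], to my knowledge only numerically.

**Theorem 4 (the conjecture of [2]).** Let $K\ge1/3$, let $S$ be any bounded spectral density, and let $C$ be either capacity. The minimum received bit energy $\inf_{P>0}aP\log2/C(P)$ equals its value $(1+1/K)\log2$ at zero spectral efficiency if and only if $\lambda\kappa\le(1+K)^2$.

Some lower bound on $K$ is necessary (Section 6). I do not claim that $1/3$ is the best one.

Theorems 1 and 2 come from balancing two losses. Each switch between on and off costs some amount $\tau$ of information. Switching rarely makes the output power predictable, which lowers the output entropy. The optimal burst length is of order $P^{-1}$ under the peak constraint (when $\beta=0$). Under the fourth-moment constraint, smooth ramps make switching cheaper, and the length is of order $P^{-3/4}$.

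## 2. The output divergence

For an input of length $n$, put
$$u_k=|X_k|^2/\rho,\qquad q=\frac1n\sum_kEu_k,\qquad \sigma^2=1+a\rho q .$$
The constraints become $Eu_k\le p$, together with $Eu_k^2\le p$ or $u_k\le1$.

Let $A=A(u)$ be the matrix $(\sqrt{u_ku_l}\,R_{k-l})_{k,l\le n}$, and let $Q=\mathcal{CN}(0,\sigma^2)^{\otimes n}$. The output is conditionally Gaussian and has average power $\sigma^2$, so
$$\mathcal I:=\tfrac1nI(X^n;Y^n)=\log\sigma^2-\mathcal F-\mathcal D,\tag{3}$$
where
$$\mathcal F=\tfrac1nE\log\det(I+\rho A),\qquad \mathcal D=\tfrac1nD(P_{Y^n}\|Q).$$

**Convention for converses.** Write $\langle F(u_0,u_j)\rangle=\frac1n\sum_kEF(u_k,u_{k+j})$, with indices mod $n$. This is the expectation for a stationary process, namely a uniformly random cyclic shift of $u$. Put $c_j=\langle u_0u_j\rangle-q^2$. Since all terms are nonnegative,
$$\tfrac1nE\operatorname{tr}A^2\le\sum_{j\in\mathbb Z}w_j\langle u_0u_j\rangle.\tag{4}$$
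A *near-optimal input* is an admissible input with $n\ge\rho^{-5}$ and with $\mathcal I$ within $\rho^5$ of capacity.

**Convention for achievability.** A *test input* has length $n=\lceil\rho^{-4/3}\rceil$ and the form $X_k=\sqrt{\rho u_k}\,\Theta_k$. Here $(u_k)_{k\in\mathbb Z}$ is a stationary process with values in $[0,2]$, which may depend on $\rho$. The $\Theta_k$ are i.i.d. uniform on $\{\pm1,\pm\mathrm i\}$ and independent of $u$. For test inputs, $c_j$ means $\operatorname{Cov}(u_0,u_j)$. With $\tilde\mu_n=\sum_{j\ge1}\min(j,n)w_j$,
$$\tfrac1nE\operatorname{tr}A^2=\sum_{j\in\mathbb Z}w_j\big(1-\tfrac{|j|}n\big)_+Eu_0u_j\ \ge\ \sum_{j\in\mathbb Z}w_jEu_0u_j-\frac{8\tilde\mu_n}n.\tag{5}$$

We will use the Gaussian moment identity
$$E|G_0|^2|G_j|^2=a^2+2K\operatorname{Re}R_j+w_j=a^2+O(|R_j|).\tag{6}$$

**Lemma 1.** Consider inputs with $n\ge\rho^{-5}$, $Eu_k^2\le1$ for all $k$, and $\langle(u_0-1)_+^2\rangle\to0$. Let $N\to\infty$ with $N=O(\rho^{-5/4})$, and let $f_1,\dots,f_N\in[0,1]$. Then
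$$\mathcal D\ge a^4\rho^4\Big[\sum_{j=1}^N\big(f_jc_j-\tfrac12f_j^2\big)-o(N)\Big].$$

*Proof.* We compare the output with a law that predicts its power from the past. Put $s=\sqrt\rho$, $\psi(y)=(1-e^{-s|y|^2})/s$, and
$$B_k=|G_k|^2u_k,\qquad W_k=\frac{|Y_k|^2}{\sigma^2}-1,\qquad \psi_k=\psi(Y_k)-\frac1{1+s}-a\rho q .$$
The $B_k$ are uniformly bounded in $L^2$. Given $(G,X)$, the $Y_k$ are independent. A Gaussian integral gives $E[\psi(Y_k)\mid G,X]=h(\rho B_k)$, where
$$h(0)=\frac1{1+s},\qquad h'(t)=\frac{e^{-st/(1+s)}}{(1+s)^2}.$$
Since $0\le1-h'(t)\le\min(1,2s+st)$,
$$E[W_k\mid G,X]=\frac{\rho(B_k-aq)}{\sigma^2},\qquad E[\psi_k\mid G,X]=\rho(B_k-aq-\epsilon_k),$$
with $0\le\epsilon_k\le B_k\min(1,2s+s\rho B_k)$.

On $\{u_k\le2\}$, the variable $\epsilon_k$ is $O(s)$ in $L^2$. On $\{u_k>2\}$ it is at most $2|G_k|^2(u_k-1)_+$. Hence $\frac1n\sum_kE\epsilon_k^2\to0$. Conditional independence, (6) and $N/n\to0$ now give, uniformly in $1\le j\le N$,
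$$\frac1n\sum_{k>N}EW_k\psi_{k-j}=\rho^2\big(a^2c_j+O(|R_j|)+o(1)\big).\tag{7}$$

Conditional independence also gives $E\psi_k\psi_l=O(\rho^2)$ for $k\ne l$. Next, $\psi$ is a 1-Lipschitz function of $|y|^2$. Thus $\operatorname{Var}\psi(Z_k)\le\operatorname{Var}|Z_k|^2=1$ and $\|\psi(Y_k)-\psi(Z_k)\|_2=O(\sqrt\rho)$. It follows that $E\psi_k^2\le1+o(1)$, uniformly in $k$.

Define $\theta_k=a^2\rho^2\sum_{j=1}^Nf_j\psi_{k-j}$ for $k>N$, and $\theta_k=0$ otherwise. Then $|\theta_k|=O(\rho^{3/2}N)=o(1)$ deterministically. Since $\rho^2N^2=o(N)$,
$$E\theta_k^2\le a^4\rho^4\Big(\sum_jf_j^2+o(N)\Big).\tag{8}$$

Let $Q'$ be the law under which $Y_k$, given its past, is $\mathcal{CN}(0,\sigma^2/(1-\theta_k))$. Because $D(P_{Y^n}\|Q')\ge0$,
$$n\mathcal D\ge E\log\frac{dQ'}{dQ}=\sum_kE\big[\theta_kW_k+\theta_k+\log(1-\theta_k)\big]\ge\sum_kE\Big[\theta_kW_k-\frac{1+o(1)}2\theta_k^2\Big].$$
Insert (7) and (8), and use $\sum_{j\le N}|R_j|\le\sqrt{\lambda N}=o(N)$. ∎

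For the matching upper bound we use the elementary inequality
$$\big|(1+x)\log(1+x)-x-\tfrac12x^2\big|\le\tfrac12|x|^3\qquad(x\ge-1).\tag{9}$$

**Lemma 2.** For test inputs,
$$\sqrt{2\mathcal D}\le a^2\rho^2\Big(\sum_{j=1}^nc_j^2\Big)^{1/2}+o(\rho^{13/8}).$$

*Proof.* Put $\eta=\rho\log^2(1/\rho)$, $z_k=G_k\sqrt{\rho u_k}$, $t_k=|z_k|^2$ and $\bar t=Et_k=\sigma^2-1$. Call a quantity *negligible* if it is $O(\rho^r)$ for every $r$.

*Truncation.* The event $\Omega=\{\max_{k\le n}|G_k|^2\le\log^2(1/\rho)\}$ fails with negligible probability, and $t_k\le2\eta$ on $\Omega$. We have $D(P_{Y^n|G,X}\|Q)\le\sum_k(t_k+\bar t)$. By convexity of divergence and Cauchy–Schwarz, $n\mathcal D$ is at most $D(P_{Y^n|\Omega}\|Q)$ plus a negligible term.

Let $E'$ denote expectation over $(G,u)$ conditioned on $\Omega$. By (6), up to negligible errors,
$$E'(t_k-\bar t)=0,\qquad E'(t_k-\bar t)(t_l-\bar t)=\rho^2\big(a^2c_{l-k}+O(|R_{l-k}|)\big).\tag{10}$$

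*Expansion of the density.* Given $(G,u)$, the $Y_k$ are independent. Their densities relative to $\mathcal{CN}(0,\sigma^2)$ are
$$1+\xi_k=\sigma^2e^{-t_k-\bar t|y_k|^2/\sigma^2}\cdot\frac{\cosh(2\operatorname{Re}\bar z_ky_k)+\cosh(2\operatorname{Im}\bar z_ky_k)}2 .$$
On $\Omega$, Taylor's theorem gives
$$\xi_k=(t_k-\bar t)W_k+O(\eta^2e^{|y_k|}),\qquad W_k=|y_k|^2/\sigma^2-1.\tag{11}$$

All norms below are taken under $Q$. For fixed $(G,u)$ in $\Omega$, the $\xi_k$ are independent and centered under $Q$, with $\|\xi_k\|_4=O(\eta)$. Also $\|W_k\|_2=1$. The density of $P_{Y^n|\Omega}$ relative to $Q$ is
$$F=E'\prod_k(1+\xi_k)=1+\sum_{r\ge1}F_r,\qquad F_r=E'e_r(\xi_1,\dots,\xi_n),$$
where $e_r$ is the $r$-th elementary symmetric polynomial.

*Norm estimates.* We use the usual induction behind Bonami's lemma [9]. Suppose real random variables $V,V'$ have $L^4$ norms $x,y$ and satisfy $EV^3V'=0$. Then
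$$\|V+V'\|_4^4\le x^4+6x^2y^2+4xy^3+y^4\le(x^2+4y^2)^2.\tag{12}$$
Apply this to $e_r(\xi_1,\dots,\xi_n)=e_r(\xi_1,\dots,\xi_{n-1})+\xi_ne_{r-1}(\xi_1,\dots,\xi_{n-1})$. Induction gives $\|e_r\|_4^2\le\binom nr(C\eta^2)^r$, so $\|F_r\|_4\le(Cn\eta^2)^{r/2}$. Note that $n\eta^2\to0$.

By (10) and (11), $F_1$ is a sum of $n$ independent centered terms of $L^4$ norm $O(\eta^2)$. So (12) gives the better bound $\|F_1\|_4=O(\sqrt n\,\eta^2)$. Consequently
$$\sum_{r\ge3}\|F_r\|_4=O(n^{3/2}\eta^3),\qquad\|F-1\|_4=O(n\eta^2).$$

The summands $E'\xi_k\xi_l$ of $F_2$, for $k<l$, are orthogonal. By (10) and (11), each has $L^2$ norm at most $\rho^2(a^2|c_{l-k}|+O(|R_{l-k}|))+O(\eta^3)$. Therefore
$$\|F_2\|_2\le\sqrt n\,a^2\rho^2\Big(\sum_{j=1}^nc_j^2\Big)^{1/2}+O(\sqrt n\,\rho^2+n\eta^3).$$

By (9), $2D(P_{Y^n|\Omega}\|Q)\le\|F-1\|_2^2+\|F-1\|_4^3$. Taking square roots and dividing by $\sqrt n$ proves the claim with error
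$$O(\eta^2+n\eta^3)=O\big(\rho^{5/3}\log^6(1/\rho)\big)=o(\rho^{13/8}).\qquad∎$$

### Balancing the two losses

Define the switching cost
$$\tau=\tfrac12\mu\rho^2\log^\beta(1/\rho)\ \ \text{for Theorem 1},\qquad \tau=\tfrac8{15}\sqrt{\nu\lambda_3/6}\;\rho^{5/2}\ \ \text{for Theorem 2}.$$
In both cases put
$$L=\Big\lceil\frac{\sqrt{12\tau/v}}{a^2\rho^2}\Big\rceil,\qquad\Delta=2a^2\rho^2\sqrt{v^3\tau/3}.$$
Both theorems then assert that capacity equals $U-(1+o(1))\Delta$. In the first case $L\asymp\rho^{-1}\log^{\beta/2}(1/\rho)$, and in the second $L\asymp\rho^{-3/4}$. In both,
$$\frac{2v\tau}L\sim\frac{a^4\rho^4v^2L}6\sim\frac\Delta2.\tag{13}$$

**Lemma 3.**

(a) Consider inputs as in Lemma 1. Suppose that numbers $0\le\mathcal E=O(\Delta)$ satisfy
$$c_k\ge v-\frac{k\mathcal E}{2\tau}-o(1)\quad\text{uniformly for }1\le k\le L.\tag{14}$$
Then $\mathcal E+\mathcal D\ge(1-o(1))\Delta$.

(b) A test input with $\sum_{j=1}^nc_j^2\le(1+o(1))v^2L/3$ has $\mathcal D\le(1+o(1))\Delta/2$.

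*Proof.* For (a), take $N=L$ and $f_k=v(1-k/L)$ in Lemma 1. Then $\sum f_k\sim vL/2$, $\sum kf_k\sim vL^2/6$ and $\sum f_k^2\sim v^2L/3$. Hence
$$\mathcal D\ge a^4\rho^4\Big(\frac{v^2L}3-\frac{vL^2\mathcal E}{12\tau}\Big)-o(\Delta)=\Delta-\mathcal E-o(\Delta).$$
Part (b) follows from Lemma 2 and (13), because $\rho^{13/8}=O(\rho^2\sqrt L)$. ∎

The *block process* $\zeta$ with length $L$ and density $q$ is defined as follows. Cut $\mathbb Z$ into blocks of length $L$ with a uniformly random offset, and give the blocks independent Bernoulli$(q)$ values. This process is stationary, with covariance $q(1-q)(1-|j|/L)_+$. It is a stationary version of the on–off pattern in [4, 5].

## 3. Proof of Theorem 1

The next lemma adapts Berezin's inequality [7] in the manner of Laptev and Safarov [8].

**Lemma 4.** For $u\in[0,1]^n$, put $\Gamma=\lambda\sum_ku_k-\operatorname{tr}A^2$. Then
$$\frac{\rho^2\,\Gamma}{2(1+\rho\|S\|_\infty)^2}\le\log\det(I+\rho A)-J\sum_ku_k\le\frac{\rho^2\,\Gamma}2 .$$

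*Proof.* Write $A=T^*\mathcal RT$. Here $\mathcal R$ is convolution by $R$ on $\ell^2(\mathbb Z)$, and the contraction $T$ multiplies by $\sqrt{u_k}$ and extends by zero.

Let $f$ be convex and continuous on $[0,\|S\|_\infty]$ with $f(0)=0$, and let $e$ be a unit eigenvector of $A$. The spectral measure of $\mathcal R$ at $Te$ has mass at most one. Place the missing mass at $0$ and apply Jensen's inequality, to get $f(e^*Ae)\le e^*T^*f(\mathcal R)Te$. Summing over an eigenbasis gives
$$\operatorname{tr}f(A)\le\sum_ku_k\int f(S).$$
Apply this to the two convex functions
$$\log(1+\rho x)+\frac{\rho^2x^2}2\qquad\text{and}\qquad-\log(1+\rho x)-\frac{\rho^2x^2}{2(1+\rho\|S\|_\infty)^2}.\qquad∎$$

**Achievability.** Take the test input with $u=\zeta$, where the density $q$ maximizes $\Phi$ on $[0,p]$. By (3), (5) and Lemma 4,
$$C_{\rm pk}\ge U-\rho^2\Big(q(1-q)\frac{\tilde\mu_L}L+\frac{4\tilde\mu_n}n\Big)-\mathcal D.\tag{15}$$
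The hypothesis on $\mu_L$ and dominated convergence give
$$0\le\tilde\mu_L-\mu_L=L\sum_{j>L}w_j\le\sum_{i\ge0}2^{-i}(\mu_{2^{i+1}L}-\mu_{2^iL})=o(\mu_L).$$
Thus $\rho^2\tilde\mu_L\sim2\tau$ and $\rho^2\tilde\mu_n/n=o(\Delta)$. By (1), $q(1-q)\to v$. So the middle term of (15) is asymptotic to $2v\tau/L\sim\Delta/2$. Lemma 3(b) bounds $\mathcal D$, and we obtain $C_{\rm pk}\ge U-(1+o(1))\Delta$.

**Converse.** Take a near-optimal input. Put
$$\gamma(j)=\langle u_0(1-u_j)\rangle=q(1-q)-c_j,\qquad\mathcal E=\rho^2\sum_{j\ge1}w_j\gamma(j).$$
The function $\gamma$ is even and nonnegative. It is subadditive on $\mathbb Z$, because $x(1-z)\le x(1-y)+y(1-z)$ on $[0,1]^3$. By (3), (4) and Lemma 4,
$$\mathcal I\le\Phi(q)-(1-O(\rho))\mathcal E-\mathcal D.\tag{16}$$
Achievability gives $\mathcal I\ge U-O(\Delta)$. Hence $\mathcal E=O(\Delta)$, and $q\to q_*$ by (1).

By aperiodicity, $1$ is a fixed integer combination of indices $j\ge1$ with $w_j>0$. Subadditivity therefore gives
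$$\gamma(1)=O(\mathcal E/\rho^2)=O\big(\rho\log^{\beta/2}(1/\rho)\big),$$
and also $\gamma(r)\le(r+2)\gamma(1)$ for $r\ge0$. Let $m=\lfloor\rho^{-1}\log^{-\beta-1}(1/\rho)\rfloor$. Then $\delta:=\max_{0\le r\le m}\gamma(r)\to0$ and $\rho^2\mu_m\sim2\tau$.

For $1\le j\le m$ and $k\ge1$, division with remainder gives $\gamma(k)\le(k/j)\gamma(j)+\delta$. Average this over $j$ with weights $jw_j/\mu_m$:
$$\gamma(k)\le\frac{k\mathcal E}{\rho^2\mu_m}+\delta .$$
Since $L\mathcal E/\tau=O(1)$, this proves (14). Lemma 3(a) and (16) give $C_{\rm pk}\le U-(1-o(1))\Delta$. ∎

## 4. Proof of Theorem 2

### 4.1 The determinant

Let $g(x)=\log(1+x)-x+x^2/2$. Its derivative is $x^2/(1+x)$, so $g$ is convex on $[0,\infty)$ and
$$\frac{x^3}{3(1+x)}\le g(x)\le\frac{x^3}3.\tag{17}$$
By definition,
$$\log\det(I+\rho A)=\rho\sum_ku_k-\frac{\rho^2}2\operatorname{tr}A^2+\operatorname{tr}g(\rho A).\tag{18}$$
Put $V(u)=\min(u,1)(1-u)^2$ and
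$$\operatorname{err}(u)=\rho^3\Big(1+n\rho+\sum_{k<n}|u_{k+1}-u_k|\Big).$$

**Lemma 5.** Let $M=24\lambda_3$ and $\rho\le1/M$.

(a) For $u\in[0,M]^n$,
$$\operatorname{tr}g(\rho A(u))=\tfrac13\lambda_3\rho^3\sum_ku_k^3+O(\operatorname{err}(u)).$$

(b) For all $u\in[0,\infty)^n$,
$$\operatorname{tr}g(\rho A(u))\ge\tfrac13\lambda_3\rho^3\sum_k\big(2u_k^2-u_k+V(u_k)\big)-O(\operatorname{err}(u)).$$

*Proof.* (a) Since $\|A\|\le M\|S\|_\infty$, (17) gives $\operatorname{tr}g(\rho A)=\frac13\rho^3\operatorname{tr}A^3+O(n\rho^4)$. Extending $u$ by zero,
$$\operatorname{tr}A^3=\sum_{i,j}R_{-i}R_{i-j}R_j\sum_ku_ku_{k+i}u_{k+j}.$$
The inner sum differs from $\sum_ku_k^3$ by at most $M^2(|i|+|j|)\sum_{k\in\mathbb Z}|u_{k+1}-u_k|$.

Because $\nu<\infty$, we have $(jR_j)\in\ell^2$ and $R\in\ell^1$. Cauchy–Schwarz then gives $\sum_{i,j}(|i|+|j|)|R_{-i}R_{i-j}R_j|<\infty$. Finally, $\sum_{i,j}R_{-i}R_{i-j}R_j=\lambda_3$. This proves (a).

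(b) Write $u=b+e$ with $b_k=\min(u_k,M)$. We use two standard facts about positive semidefinite matrices.

- By Jensen's inequality, $\operatorname{tr}g(B)\ge\sum_kg(B_{kk})$ in any orthonormal basis.
- Rotfel'd's inequality states that $\operatorname{tr}g(B+B')\ge\operatorname{tr}g(B)+\operatorname{tr}g(B')$. It follows from the first fact and $g(0)=0$. Indeed, for $T=[B^{1/2}\ \ B'^{1/2}]$, the matrix $TT^*=B+B'$ has the same nonzero eigenvalues as $T^*T$, whose diagonal blocks are $B$ and $B'$.

With $\mathsf R=(R_{k-l})_{k,l\le n}$, the matrix $A(u)$ has the same spectrum as $\mathsf R^{1/2}\operatorname{diag}(u)\mathsf R^{1/2}$, which is linear in $u$. Hence
$$\operatorname{tr}g(\rho A(u))\ge\operatorname{tr}g(\rho A(b))+\sum_kg(\rho e_k).$$
Apply (a) to $b$, noting that $\operatorname{err}(b)\le\operatorname{err}(u)$. It remains to check the scalar inequality
$$\tfrac13\lambda_3b^3+\rho^{-3}g(\rho e)\ge\tfrac13\lambda_3\big(2u^2-u+V(u)\big).$$
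For $u\le M$ it follows from $u^3=2u^2-u+u(1-u)^2$. For $u>M$ the right side is at most $\lambda_3u^2$, and there are two cases.

- If $e\le M$, then $\lambda_3u^2\le4\lambda_3M^2\le\lambda_3M^3/3$, since $\lambda_3\ge1$ gives $M\ge24$.
- If $e>M$, then $\lambda_3u^2\le4\lambda_3e^2=Me^2/6\le\rho^{-3}g(\rho e)$ by (17). ∎

### 4.2 Achievability

Fix $T>0$; constants in this subsection may depend on it. Put
$$\varphi(x)=\frac{\tanh^2(Tx)}{\tanh^2T}\quad(0\le x\le1),\qquad\ell=\Big\lceil T\sqrt{\frac{6\nu}{\lambda_3\rho}}\Big\rceil .$$
Then $\ell/L\asymp\rho^{1/4}$. Let $\zeta$ be the block process with length $L$ and density $q'$, and set
$$\tilde u_k=\varphi\Big(\frac{\zeta_k+\dots+\zeta_{k+\ell-1}}\ell\Big).$$

We have $\tilde u_k=\zeta_k$ unless the averaging window crosses a block boundary. So $E\tilde u_0$ and $E\tilde u_0^2$ both equal $q'+O(\rho^{1/4})$, uniformly in $q'$, and both are continuous in $q'$. By the intermediate value theorem, some $q'=p+O(\rho^{1/4})$ satisfies $(E\tilde u_0)^2=pE\tilde u_0^2$.

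Put $u=\alpha\tilde u$, where $\alpha=p/E\tilde u_0=1+O(\rho^{1/4})$. Then $Eu_0=Eu_0^2=p$, so $u$ defines an admissible test input.

*The divergence.* Since $\|u_0-\zeta_0\|_2\to0$, we have $c_j=v(1-j/L)_++o(1)$ uniformly in $j\ge1$. Thus $\sum_{1\le j<2L}c_j^2\sim v^2L/3$.

For $j\ge2L$, the variables $u_0$ and $u_j$ are independent given the offset. Hence $c_j=\operatorname{Cov}(h_0,h_j)$, where $h_k=E[u_k\mid\text{offset}]-\alpha q'$. The sequence $h$ is bounded, $L$-periodic, and nonzero at no more than $\ell$ sites per period. So $|c_j|=O(\ell/L)$, and the sum of $|c_j|$ over a period is $O(\ell^2/L)$. Therefore
$$\sum_{2L\le j\le n}c_j^2=O\big(n(\ell/L)^3\big)=O(\rho^{-7/12})=o(L).$$
Lemma 3(b) gives $\mathcal D\le(1+o(1))\Delta/2$.

*The determinant.* The process $\zeta$ switches at rate $2q'(1-q')/L\sim2v/L$. Each switch produces one ramp of $u$ through the values $\alpha\varphi(i/\ell)$, $0\le i\le\ell$. The ramps do not overlap, and away from them $u(1-u)^2=O(\rho^{1/2})=o(\ell/L)$. With $d_j=E(u_j-u_0)^2$, Riemann sums give
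$$d_1\sim\frac{2v}{L\ell}\int_0^1\varphi'^2\,dx,\qquad Eu_0^3-p=Eu_0(1-u_0)^2\sim\frac{2v\ell}L\int_0^1\varphi(1-\varphi)^2dx .$$
Since $d_j\le j^2d_1$, we have $\sum_{j\in\mathbb Z}w_jEu_0u_j\ge\lambda p-\nu d_1$.

Now combine (5), (18) and Lemma 5(a). The errors are
$$O\big(\rho^2/n+\rho^3\sqrt{d_1}+\rho^4\big)=O(\rho^{10/3})=o(\Delta),$$
so
$$\begin{aligned}\mathcal F-pJ&\le\frac{\nu\rho^2}2d_1+\frac{\lambda_3\rho^3}3Eu_0(1-u_0)^2+o(\Delta)\\&=\frac{2v}L\,\rho^{5/2}\sqrt{\frac{\nu\lambda_3}6}\int_0^1\Big(\frac{\varphi'^2}{2T}+2T\varphi(1-\varphi)^2\Big)dx+o(\Delta).\end{aligned}$$
As $T\to\infty$, the substitution $t=\tanh(Tx)$ shows that the integral tends to $4\int_0^1t^2(1-t^2)\,dt=8/15$. With that value, the main term is $2v\tau/L\sim\Delta/2$. Letting $\rho\to0$ and then $T\to\infty$ in (3) gives $C_4\ge U-(1+o(1))\Delta$.

### 4.3 Converse

Take a near-optimal input. Put $m_2=\langle u_0^2\rangle\le p$, $d_j=\langle(u_j-u_0)^2\rangle$, $\bar V=\langle V(u_0)\rangle$, and
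$$\mathcal E=\frac{\rho^2}2\sum_{j\ge1}w_jd_j+\frac{\lambda_3\rho^3}3\bar V .$$
The right side of (4) equals $\lambda m_2-\sum_{j\ge1}w_jd_j$. So (3), (18) and Lemma 5(b) give
$$\mathcal I\le\Lambda(q,m_2)-\mathcal E-\mathcal D+O\big(\rho^3\sqrt{d_1}+\rho^4\big),$$
where
$$\Lambda(q,m_2)=\log(1+a\rho q)-\rho q+\frac{\lambda\rho^2}2m_2-\frac{\lambda_3\rho^3}3(2m_2-q).$$

For small $\rho$ we have $\partial_q\Lambda\ge K\rho/2$ and $\partial_{m_2}\Lambda\ge0$ on $[0,p]^2$. Also $\Lambda(p,p)=U+O(\rho^4)$. The function $j\mapsto\sqrt{d_j}$ is even and subadditive, so aperiodicity gives $d_1=O(\mathcal E/\rho^2)$. Hence
$$U-\mathcal I\ge\frac{K\rho}2(p-q)+\mathcal E+\mathcal D-O\big(\rho^2\sqrt{\mathcal E}+\rho^4\big).\tag{19}$$

By achievability, the left side is at most $O(\rho^{13/4})$. It follows that $\mathcal E=O(\rho^{13/4})$, that the error term in (19) is $o(\Delta)$, and that
$$q\to p,\qquad\bar V=O(\rho^{1/4}),\qquad d_j=O(\rho^{5/4})\ \text{ for each fixed }j.$$
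The hypotheses of Lemma 1 hold, since $(u-1)_+^2\le V(u)$. By (19) and Lemma 3(a), it remains to prove (14).

We use the change of variable of Modica and Mortola [10]:
$$\Psi(u)=\frac{15}4\int_0^{\min(u,1)}\sqrt t\,(1-t)\,dt\in[0,1],\qquad z_k=\Psi(u_k),\qquad\gamma(j)=\tfrac12\langle|z_j-z_0|\rangle .$$
The functions $u-\Psi(u)$ and $\Psi(1-\Psi)$ are Lipschitz and vanish at $0$ and $1$. Moreover $\operatorname{dist}(u,\{0,1\})^2\le2V(u)$. Therefore $\langle(u_0-z_0)^2\rangle\to0$ and $\langle z_0(1-z_0)\rangle\to0$, so the variance of $z_0$ tends to $v$. Uniformly in $k$,
$$c_k=v-\tfrac12\langle(z_k-z_0)^2\rangle+o(1)\ge v-\gamma(k)-o(1).\tag{20}$$

The derivative $\Psi'$ is $\frac12$-Hölder on $[0,\infty)$, and $0\le\Psi'\le\frac{15}4\sqrt V$. So for fixed $j$, Hölder's inequality gives
$$\gamma(j)\le\frac{15}8\sqrt{\bar Vd_j}+O(d_j^{3/4}),\qquad d_j^{3/4}=O(\rho^{15/16})=o(1/L).\tag{21}$$
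In particular, $\gamma(j)\to0$ for fixed $j$.

Fix $m$ with $\nu_m:=\sum_{j=1}^mj^2w_j>0$, and choose $j\in\{1,\dots,m\}$ minimizing $d_j/j^2$. By the AM–GM inequality,
$$\mathcal E\ge\frac{\rho^2\nu_m}2\frac{d_j}{j^2}+\frac{\lambda_3\rho^3}3\bar V\ge\frac{15}4\,\tau\sqrt{\frac{\nu_m}\nu}\;\frac{\sqrt{\bar Vd_j}}j .$$
The function $\gamma$ is subadditive. Together with (21), this gives, uniformly for $1\le k\le L$,
$$\gamma(k)\le\frac kj\gamma(j)+\max_{0\le r<m}\gamma(r)\le\sqrt{\frac\nu{\nu_m}}\;\frac{k\mathcal E}{2\tau}+o(1).$$
Here $m$ is arbitrary and $L\mathcal E/\tau=O(1)$. With (20), this proves (14). ∎

## 5. Proof of Theorem 3

The channel is memoryless, so it suffices to consider $n=1$. Put $r=|y|^2$. A uniform-phase input with $|X|^2=t$ produces the output density $\pi^{-1}e^{-r}k_t(r)$, where
$$k_t(r)=\frac{e^{t(r-K)/(1+t)}}{1+t}\,B\Big(\frac{Ktr}{(1+t)^2}\Big),\qquad B(z)=\sum_{j\ge0}\frac{z^j}{j!^2}.$$
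For $z\ge0$ we have $1\le B(z)\le e^z$, and $B$ and all its derivatives are at most $e^{2\sqrt z}$. Hence $|\log k_\rho(r)|\le C\rho(1+r)$. Also $|\partial_t^jk_t(r)|\le Ce^{3r/4}$ for $t\in[0,1]$ and $0\le j\le3$.

**Optimality.** The proposed input produces the density $f=\pi^{-1}e^{-r}(1-p+pk_\rho)$. For $|x|^2=t$,
$$i(t):=D(P_{Y|X=x}\|f)=at-\log(1+t)-h(t),$$
where
$$h(t)=\int_0^\infty\log\big(1-p+pk_\rho(r)\big)\,k_t(r)e^{-r}dr .$$
The bounds above, and $E[|Y|^2\mid X=x]=1+at$, give $\|h\|_{C^3[0,1]}=O(\rho)$ and $|h(t)|\le C\rho(1+t)$ for all $t\ge0$.

Let $\Pi(t)=\alpha_0+\alpha_1t+\alpha_2t^2$ agree with $i$ at $0$ and be tangent to $i$ at $\rho$. Then $(\alpha_0,\alpha_1,\alpha_2)\to(0,K,\frac12)$ as $\rho\to0$. For small $\rho$ we have $i\le\Pi$ on $[0,\infty)$:

- On $[0,1]$, the Hermite remainder is $i(t)-\Pi(t)=\frac16i'''(\xi)\,t(t-\rho)^2$ for some $\xi\in[0,1]$, and $i'''\le-\frac14+O(\rho)<0$.
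- On $[1,\infty)$, we have $\Pi(t)-i(t)=g(t)+o(1)t^2$ uniformly, and $g(t)\ge t^2/6$ by (17).

Since $\alpha_1,\alpha_2>0$, every admissible input satisfies
$$I(X;Y)\le E\,i(|X|^2)\le\alpha_0+\alpha_1P+\alpha_2\kappa P^2 .$$
The proposed input gives equality throughout, and it obeys the peak constraint. So it achieves both capacities.

**Expansion.** By (3), the common capacity is $\Phi(p)-D(f\|Q)$, with $\sigma^2=1+aP$. Taylor expansion in $\rho$ of the density of $f$ relative to $Q$ gives
$$\sigma^2e^{-r(1-\sigma^{-2})}\big(1-p+pk_\rho(r)\big)=1+\rho b_1(r)+\rho^2b_2(r)+O(\rho^3e^{r/8}),$$
where $b_j$ is a polynomial of degree at most $j$.

The laws $f$ and $Q$ have the same mass and the same mean of $r$. Letting $\rho\to0$ shows that $b_1$ is orthogonal to $1$ and $r$ in $L^2(e^{-r}dr)$, so $b_1=0$. The same argument then applies to $b_2$. Thus $b_2=bL_2$ for a constant $b$, where $L_2=1-2r+r^2/2$. This Laguerre polynomial has norm $1$, and its inner product with $r^2$ is $2$.

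Comparing fourth moments, with $E|G|^4=K^2+4K+2$,
$$2b\rho^2+O(\rho^3)=E|Y|^4-2\sigma^4=\big((K^2+4K+2)\kappa-2a^2\big)P^2 .$$
By (9), $D(f\|Q)=\frac12b^2\rho^4+O(\rho^5)$, which is the stated expansion. ∎

## 6. Proof of Theorem 4

Inequality (15) holds for every bounded $S$ and every block length. Take $L=\lceil1/\rho\rceil$. Then $\tilde\mu_L/L\to0$ and $\tilde\mu_n/n\to0$ by dominated convergence, and $\mathcal D=O(\rho^3)$ by Lemma 2. So $C_{\rm pk}\ge U-o(P^2)$.

In the other direction, apply $\log(1+x)\ge x-x^2/2$ to $\mathcal F$ in (3), and use (4). Together with (2), these bounds give
$$KP+\tfrac12(\lambda\kappa-a^2)P^2-o(P^2)\le C_{\rm pk}\le C_4\le KP+\tfrac12\lambda\kappa P^2 .$$
Thus $C(P)/P\to K$, and the bit energy at zero spectral efficiency is $(1+1/K)\log2$. If $\lambda\kappa>a^2$, then $C(P)>KP$ for small $P$, so the minimum bit energy is strictly smaller.

Now suppose $\lambda\kappa\le a^2$. We show that $C_4(P)\le KP$ for every $P>0$. Take a nonzero admissible input, and write its average power as $P/r$ with $r\ge1$.

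The expected empirical spectral distribution of $\rho A$ has mean $P/r$. By (4), its second moment is at most $\lambda\kappa P^2\le a^2P^2$. The function
$$\phi(x)=\frac{\log(1+x)}x=\int_0^1\frac{dt}{1+tx}$$
is convex and decreasing. Jensen's inequality for the size-biased spectral distribution gives $\mathcal F\ge(P/r)\,\phi(a^2Pr)$. Writing $y=aPt$, (3) yields
$$\frac{\mathcal I}P\le\int_0^1\Big(\frac a{r+y}-\frac1{r+ar^2y}\Big)dt .$$
With $b=1+ar-Kar^2$, direct expansion gives
$$K-\frac a{r+y}+\frac1{r+ar^2y}=\frac{Kar^2y^2-(r-1)by+Kr(r-1)}{(r+y)(r+ar^2y)} .$$

If $b\le0$, the numerator is nonnegative. Suppose $b>0$. Since $K\ge1/3$, we have $b\le1+a/(4K)\le2$ and $K^2a\ge4/27$. Also $r-1\le4r^3/27$ for all $r\ge1$. Hence $(r-1)b^2\le4K^2ar^3$, so the numerator has nonpositive discriminant as a polynomial in $y$. In both cases $\mathcal I\le KP$. ∎

**Remark.** The theorem fails for sufficiently small $K$, even without memory. The equiprobable input $X\in\{0,1\}$ is admissible at $P=1$ for every $\kappa>1$. Its mutual information has a positive limit as $K\to0$, and so eventually exceeds $KP$.
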